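\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pt}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\la}{\lambda}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Orbital stability for the focusing NLS hierarchy]
{Isospectral Sets and Orbital Stability for the Fourth Order Nonlinear Schr\"odinger Equation and the Focusing Hierarchy on Torus}
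\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the integrable fourth order nonlinear Schr\"odinger equation on the torus, together with the focusing cubic equation and all higher flows of its hierarchy. For every smooth datum we determine the states that arbitrarily small perturbations of it can approach in the course of time: they form exactly its isospectral set. It follows that a standing wave is orbitally stable if and only if its Lax operator has at most four non-real eigenvalues, and that a finite-gap torus is stable if and only if all non-real eigenvalues are simple. No genericity assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

We consider the fourth order nonlinear Schr\"odinger equation
\begin{multline}\label{4NLS}
i\pt_t\psi+\pt_x^2\psi+\tfrac12|\psi|^2\psi
+\nu\bigl(\pt_x^4\psi+2|\psi|^2\pt_x^2\psi+\tfrac12\psi^2\pt_x^2\overline\psi\\
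+\tfrac32\overline\psi(\pt_x\psi)^2+|\pt_x\psi|^2\psi+\tfrac38|\psi|^4\psi\bigr)=0
\end{multline}
on $\T=\R/2\pi\Z$, where $\nu\in\R$. For $\nu=0$ this is the focusing cubic equation (NLS), the Hasimoto transform of the Da Rios model of a vortex filament. For $\nu\ne0$ it is the completely integrable case of the refined model of Fukumoto and Moffatt \cite{FM}. Segata \cite{S} proved that \eqref{4NLS} is globally well-posed in $H^m(\T)$ for $m\ge4$, and Kato \cite{K} reached $H^1(\T)$ by a normal form method. The stated purpose of \cite{S} was to prepare the study of the orbital stability of standing waves, in particular of the waves $\kappa e^{i\tau x+i\omega t}$, which describe helical filaments. In this paper we solve that stability problem, for every standing wave and for the whole hierarchy to which \eqref{4NLS} belongs.

On the line, the sech-type wave of \eqref{4NLS} is stable by Maeda--Segata \cite{MS}. On the torus most of the literature concerns NLS. Elliptic standing waves were treated by variational methods in \cite{A,GH,GLT}. Deconinck--Upsal \cite{DU} used higher conserved quantities to obtain their orbital stability under subharmonic perturbations. Li--McLaughlin \cite{LM} associated homoclinic orbits with those non-real double eigenvalues of the Lax operator that produce exponential growth, and Kappeler--Topalov \cite{KT} constructed normal coordinates near potentials with simple periodic spectrum. As far as we know, no necessary and sufficient condition has been available for finite-gap solutions of arbitrary genus, even for NLS, and there has been no description of where the perturbations of a general solution can go.

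To state our results we introduce some notation. For $\psi\in L^2(\T)$ and $\la\in\C$ let
\[
\pt_x\Phi=U\Phi,\qquad\Phi(0,\la)=I,\qquad
U=\begin{pmatrix}-i\la&\psi/2\\-\overline\psi/2&i\la\end{pmatrix},
\]
and put $M(\la)=\Phi(2\pi,\la)$ and $\Delta_\psi=\frac12\operatorname{tr}M$. We call the zeros of $1-\Delta_\psi^2$, counted with multiplicity, the \emph{eigenvalues} of $\psi$. They are the periodic and antiperiodic eigenvalues of the Zakharov--Shabat operator. If only finitely many of them are non-real, $\psi$ is called \emph{finite-gap}. The \emph{isospectral set} of $\phi$ is
\[
\Iso(\phi)=\Iso(\Delta_\phi)=\{\psi\in L^2(\T):\Delta_\psi=\Delta_\phi\}.
\]
Let $\sigma_3=\operatorname{diag}(1,-1)$. For smooth $\psi$ there is a unique traceless formal series $\cG=-i\sigma_3+\sum_{r\ge1}\cG_r(x)\la^{-r}$ with $\pt_x\cG=[U,\cG]$ and $\cG^2=-I$. Its coefficients are polynomials in $\psi,\overline\psi$ and their derivatives. For a real polynomial $H(\la)$ let $V_H=(H\cG)_+$, where $(\cdot)_+$ denotes the polynomial part in $\la$. The equations
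\begin{equation}\label{hier}
\pt_tU-\pt_xV_H+[U,V_H]=0
\end{equation}
form the focusing NLS hierarchy (see \cite{FT}), and they all conserve $\Delta_\psi$. The choices $H=1$ and $H=\la$ give phase rotation and translation, $H=4\la^3$ gives a complex modified KdV equation, and $H=2\la^2-8\nu\la^4$ gives \eqref{4NLS}.

A compact set $\mathcal K\subset C^\infty(\T)$ is \emph{stable in $H^m$} if for every $\epsilon>0$ there is $\delta>0$ such that each smooth solution with $\dist_{H^m}(\psi(0),\mathcal K)<\delta$ satisfies $\dist_{H^m}(\psi(t),\mathcal K)<\epsilon$ as long as it exists. Our main result is as follows.

\begin{theorem}\label{main}
Let $H$ be a real polynomial of degree at least two, and let $\phi\in C^\infty(\T)$.
\begin{enumerate}
\item[(i)] $\Iso(\phi)$ is a compact subset of $C^\infty(\T)$. It is stable under \eqref{hier} in $H^m$ for every integer $m\ge0$.
\item[(ii)] For every $\psi\in\Iso(\phi)$ there are global smooth solutions $\psi_n$ of \eqref{hier} and times $t_n\to+\infty$ such that
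\[
\psi_n(0)\to\phi,\qquad\psi_n(t_n)\to\psi\qquad\text{in }C^\infty(\T).
\]
\end{enumerate}
\end{theorem}

Thus $\Iso(\phi)$ is the smallest stable set containing $\phi$, whatever the flow and the Sobolev norm. Part (ii) also shows that there are no further conservation laws: a continuous functional on $C^\infty(\T)$ that is conserved by one of these flows depends only on $\Delta_\psi$.

A \emph{standing wave} is a smooth solution $e^{i\omega t}\phi(x-ct)$. It is \emph{orbitally stable} if $\{e^{i\theta}\phi(\cdot+a):\theta,a\in\R\}$ is stable. A \emph{finite-gap torus} is a compact orbit of a finite-gap function under the group generated by all the flows \eqref{hier}.

\begin{theorem}\label{crit}
Let $\deg H\ge2$. The following hold in $H^m$ for each $m\ge0$.
\begin{enumerate}
\item[(i)] A standing wave of \eqref{hier} is orbitally stable if and only if it has at most four non-real eigenvalues.
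\item[(ii)] A finite-gap torus is stable if and only if all its non-real eigenvalues are simple.
\item[(iii)] Every finite-gap torus with $\int_\T|\psi|^2dx<2\pi$ is stable.
\end{enumerate}
\end{theorem}

The criteria do not involve $H$. Hence every theorem on the orbital stability of periodic standing waves of NLS holds for \eqref{4NLS} as well. For $\phi=\kappa e^{i\tau x}$ one finds
\[
\Delta_\phi(\la)=(-1)^\tau\cos\bigl(\pi\sqrt{(2\la+\tau)^2+\kappa^2}\bigr).
\]
So \emph{the helix $\kappa e^{i\tau x+i\omega t}$ is orbitally stable if and only if $|\kappa|\le1$}, for all $\tau\in\Z$ and $\nu\in\R$. In particular the constant $2\pi$ in (iii) cannot be increased.

The criterion differs from spectral stability. The linearization of \eqref{4NLS} at $\kappa e^{i\omega t}$ has the frequencies
\[
\pm n\sqrt{n^2-\kappa^2}\,\bigl(1-\nu n^2+\tfrac32\nu\kappa^2\bigr),\qquad n\in\Z.
\]
For $\kappa^2=2$ and $\nu=-1/2$ they are all real, and yet the wave is unstable. Our results concern the integrable equation only, and we obtain no bound on the times $t_n$.

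Theorem \ref{main} (i) is a compactness argument. The difficulty lies in (ii). The set $\Iso(\phi)$ may be infinite dimensional and singular, the flow on it may be trivial, and there need be no growing mode to follow. We therefore do not use the dynamics on $\Iso(\phi)$ at all. We show that $\Iso(\phi)$ is a limit of finite dimensional tori on which the flow is sufficiently non-resonant. Two points are essential. The first is the lower semicontinuity of isospectral sets along finite-gap approximations, which we derive from the convexity of the set of diagonal entries of the monodromy matrices. The second is that opening a few distant gaps destroys any given resonance, at second order in their size.

Several of our tools are classical: the polynomial description of finite-gap potentials \cite{P}, the period preserving deformations of Grinevich--Schmidt \cite{GS}, and Rauch's variational formula. Non-resonance theorems for finite-gap frequencies go back to Krichever; see Bikbaev--Kuksin \cite{BK}. The density of finite-gap potentials and the relation between gap decay and smoothness are studied in \cite{DM}. We prove the versions that we use.

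The paper is organized as follows. Section 2 collects properties of the discriminant, and Section 3 describes finite-gap isospectral sets. In Section 4 we approximate a general isospectral set by tori. Section 5 is concerned with their frequencies. The theorems are proved in Section 6.

\section{Floquet Discriminant}

We write $f^*(\la)=\overline{f(\overline\la)}$ and call $f$ real if $f^*=f$. The symbol $O(J^{-\infty})$ means $O(J^{-K})$ for every $K$. Let $\PW$ be the Paley--Wiener space of entire functions of exponential type at most $2\pi$ with the norm of $L^2(\R)$. If $w\in\PW$, then $w'\in\PW$ and $w=o(e^{2\pi|\Im\la|})$ as $|\la|\to\infty$, uniformly on compact subsets of $\PW$.

Since $M\in SU(2)$ for real $\la$, we have
\begin{equation}\label{Y}
M=\Delta I+Y,\qquad Y=\begin{pmatrix}-iC&B\\-B^*&iC\end{pmatrix},\qquad C^2+BB^*=1-\Delta^2,
\end{equation}
where $\Delta$ and $C$ are real. We recall three standard facts; see \cite{FT,GK,DM}.

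\smallskip
(D1) The entries of $M-e^{-2\pi i\la\sigma_3}$ lie in $\PW$ and depend continuously on $\psi\in L^2$. If $\psi_n\rightharpoonup\psi$ weakly in $L^2$, then $M_n\to M$ locally uniformly.

(D2) For smooth $\psi$, the function $\log\Delta(i\eta)-2\pi\eta$ has an asymptotic expansion in $1/\eta$ as $\eta\to+\infty$. The coefficient of $\eta^{-2m-1}$ is a non-zero multiple of
\[
I_m(\psi)=\|\pt_x^m\psi\|_{L^2}^2+\int_\T Q_m\,dx.
\]
Here $Q_0=0$, and $Q_m$ is a polynomial in the derivatives of $\psi,\overline\psi$ of order less than $m$. Bounds on $I_0,\dots,I_m$ imply a bound in $H^m$.

(D3) If $\psi$ is smooth, the points $x_j$ defined below satisfy $1-\Delta(x_j)^2=O(|j|^{-\infty})$.
\smallskip

Let $\cD$ be the real affine space of real functions in $\cos2\pi\la+\PW$. Put
\[
D_j=\{|\la-j/2|<1/10\},\qquad\D_J=\{|\la|<J/2+1/4\}.
\]
By Rouch\'e's theorem the following holds for $\Delta\in\cD$ and all large $J$, locally uniformly in $\Delta$. The function $\Delta'$ has $2J+1$ zeros in $\D_J$, one real zero $x_j$ in each $D_j$ with $|j|>J$, and no others. The function $1-\Delta^2$ has $4J+2$ zeros in $\D_J$, two in each such $D_j$, and no others. The two zeros in $D_j$ are non-real if $|\Delta(x_j)|<1$, and coincide with $x_j$ if $|\Delta(x_j)|=1$. We always take $J$ this large. We denote by $P_J$ the monic polynomial whose zeros are those of $1-\Delta^2$ in $\D_J$.

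By Kadec's $1/4$ theorem \cite{Y}, if $\tilde x_j\in D_j\cap\R$ for all $j\in\Z$, then
\begin{equation}\label{kadec}
w\mapsto(w(\tilde x_j))_{j\in\Z}\quad\text{is an isomorphism }\PW\to\ell^2.
\end{equation}

\begin{lemma}\label{unique}
The function $M$ determines $\psi$.
\end{lemma}

\begin{proof}
Let $\Phi_1,\Phi_2$ belong to two potentials with the same $M$, and fix $x\in[0,2\pi]$. Let $\Psi_k$ consist of the first column of $\Phi_k$ and the second column of $e^{2\pi i\la}\Phi_kM^{-1}$. The estimate behind (D1), applied on $[0,x]$ and on $[x,2\pi]$, gives $\Psi_ke^{i\la x\sigma_3}\to I$ as $\la\to\infty$ with $\Im\la\ge0$. Hence the entire function $\Phi_1\Phi_2^{-1}=\Psi_1\Psi_2^{-1}$ tends to $I$ there. By symmetry it does so for $\Im\la\le0$ too. Thus $\Phi_1=\Phi_2$.
\end{proof}

\begin{lemma}\label{smooth}
If $\phi$ is smooth, every $\psi\in\Iso(\phi)$ is smooth. If moreover $\psi(0)\neq0$, then $|B(\pm i\eta)|$ is comparable to $\eta^{-1}e^{2\pi\eta}$ as $\eta\to+\infty$.
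\end{lemma}

\begin{proof}
Let $Y(x,\la)$ be the matrix \eqref{Y} for $\psi(\cdot+x)$, so that $\pt_xY=[U,Y]$. Put $Z=-2\pi Y/\Delta'$. On the circles $\pt\D_J$ we have $Z\to-i\sigma_3$ uniformly in $x$. Hence $Z+i\sigma_3$ is the sum of its principal parts. By \eqref{Y} and (D3), the residue at $x_j$ is $O(|j|^{-\infty})$ uniformly in $x$. Therefore $Z$ has a uniform asymptotic expansion $-i\sigma_3+\sum_{r\ge1}Z_r(x)\la^{-r}$ along the imaginary axis, with continuous coefficients.

Write $U=-i\la\sigma_3+Q$ and insert the expansion into the integrated form of $\pt_xZ=[U,Z]$. We find that $Q$ is the off-diagonal part of $Z_1$, and that
\[
\pt_xZ_r=[Q,Z_r]-i[\sigma_3,Z_{r+1}].
\]
By induction all $Z_r$ are $C^k$ for every $k$. Both assertions follow.
\end{proof}

\section{Finite-gap Potentials}

Let $P$ be a real monic polynomial of degree $2d\geq2$ with $P\ge0$ on $\R$. Let $\cN(P)$ be the compact set of matrices
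\[
N=\begin{pmatrix}-ic&b\\-b^*&ic\end{pmatrix},\qquad c^2+bb^*=P,
\]
where $c$ is a real monic polynomial of degree $d$ and $b$ is a polynomial of degree less than $d$. The polynomials $c$ that occur form the \emph{convex} set
\[
\cC(P)=\{c\text{ real monic}:c^2\le P\text{ on }\R\}.
\]
Indeed, given such a $c$, one obtains $b$ by choosing a phase and one zero from each conjugate pair of zeros of $P-c^2$. If $W$ is monic with real zeros, then $\cN(W^2P)=W\cN(P)$.

\begin{lemma}\label{convex}
If $P>0$ on $\R$, then $\cC(P)$ has dimension $d-1$. For any $P$, if $P_n\to P$ are as above and $c\in\cC(P)$, then there are $c_n\in\cC(P_n)$ with $c_n\to c$.
\end{lemma}

\begin{proof}
Let $P>0$ have the zeros $z_j,\overline z_j$, and put $c_0=\prod(\la-\Re z_j)$. Then $P-c_0^2\ge\gamma(1+\la^2)^{d-1}$ on $\R$ for some $\gamma>0$. By convexity, $c_\theta=(1-\theta)c+\theta c_0$ satisfies
\[
P-c_\theta^2\ge\theta\gamma(1+\la^2)^{d-1}.
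\]
Positivity survives all small changes of $P$ and $c_\theta$ that keep $\deg(P-c_\theta^2)\le2d-2$, and this condition only fixes the coefficient of $\la^{d-1}$ in $c_\theta$. This gives the dimension. Letting $\theta\to0$ slowly gives $c_n$.

In general, write $P=W^2P^0$ and $c=Wc^0$, where $P^0>0$ and $W$ has real zeros. Factor $P_n=W_nW_n^*P_n^0$ with $W_n\to W$ and $P_n^0\to P^0$. Choose $c_n^0\in\cC(P_n^0)$ tending to $c^0$, and put $c_n=\frac12(W_n+W_n^*)c_n^0$.
\end{proof}

Let $y=\sqrt P$ be the branch near $\infty$ with $y\sim\la^d$. For a real polynomial $K$, let $S_K$ be the time one map on $\cN(P)$ of the Lax equation
\begin{equation}\label{lax}
\dot N=[V_K,N],\qquad V_K=(KN/y)_+.
\end{equation}
It is classical \cite{P} that these flows commute, so that $S_{K+L}=S_KS_L$. We call twice the coefficient of $\la^{d-1}$ in the entry $b$ of $S_{x\la}N$ the \emph{potential} of $N$. It is a smooth function of $x$, and its series $\cG$ is $S_{x\la}N/y$. The potential of $S_{tH}N$ is a global smooth solution of \eqref{hier}. The right-hand side of \eqref{lax} is a polynomial in the coefficients of $N$, and the flows commute with the multiplication by $W$ above. In particular, the potential of $S_KN$ depends continuously on $(K,N)$, with all its derivatives, also when $P$ varies.

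\begin{lemma}\label{trans}
If $P$ has simple zeros, the maps $S_K$ with $\deg K<d$ act transitively on $\cN(P)$.
\end{lemma}

\begin{proof}
Write $b=b_1+ib_2$ with $b_1,b_2$ real. Then $c,b_1,b_2$ have no common zero. By B\'ezout's identity and division by $c$, every real polynomial of degree less than $2d$ equals $c\dot c+b_1\dot b_1+b_2\dot b_2$ for some real $\dot c,\dot b_1,\dot b_2$ of degree less than $d$. Hence $\cN(P)$ is a manifold of dimension $3d-2d=d$.

If $[V_K,N]=0$, then $V_K=rN$ with $r$ rational. Since $N$ has no zeros, $r$ is a polynomial. For $\deg K<d$ this forces $K=0$. Thus all orbits are open, and it remains to show that $\cN(P)$ is connected.

Write $P=GG^*$, where $G$ is monic with zeros in the upper half-plane, and let $G=c_1+ig$ with $c_1,g$ real. Then $c_1\in\cC(P)$ and $P-c_1^2=g^2$. The polynomial $g$ has degree $d-1$, and its zeros are real, since $|G|\neq|G^*|$ off $\R$.

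Let $N\in\cN(P)$. Its potential is not identically zero, so after applying some $S_{x\la}$ we may assume $\deg b=d-1$. Along $c_\theta=(1-\theta)c+\theta c_1$, the polynomial $P-c_\theta^2$ is non-negative of exact degree $2d-2$. Following its zeros continuously, we lift $c_\theta$ to a path in $\cN(P)$ that starts at $N$. The path ends on the circle $\{c=c_1,\ b=e^{i\beta}g\}$.
\end{proof}

\begin{lemma}\label{closing}
Suppose that $u,v$ are entire, $u^2+Pv^2=1$, and
\[
u-ivy=e^{-iK}(1+O(1/\la))\qquad(\la\to\infty).
\]
Then $S_K$ is the identity on $\cN(P)$. Moreover, along \eqref{lax} the solution of $\dot T=V_KT$, $T(0)=I$, satisfies $T(1)=uI+vN(0)$.
\end{lemma}

\begin{proof}
Near $\infty$ write $N(t)=-iyZ\sigma_3Z^{-1}$ with $Z=Z(t,\la)=I+O(1/\la)$. Since $N(t)=TN(0)T^{-1}$, the matrix $Z(t)^{-1}T(t)Z(0)$ is diagonal. It solves a linear equation with coefficient $Z^{-1}V_KZ-Z^{-1}\dot Z=-iK\sigma_3+O(1/\la)$. On the other hand,
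\[
Z(0)^{-1}(uI+vN(0))Z(0)=uI-ivy\sigma_3=e^{-iK\sigma_3}(I+O(1/\la))
\]
is diagonal too. Hence the entire function $T(1)(uI+vN(0))^{-1}$ tends to $I$ at $\infty$, and so equals $I$. Thus $T(1)$ commutes with $N(0)$.
\end{proof}

We call $\Delta\in\cD$ a \emph{finite-gap discriminant} if $|\Delta|\le1$ on $\R$ and $1-\Delta^2$ has finitely many non-real zeros. Then $1-\Delta^2=Pf^2$, where $f$ is a real entire function with only real zeros. For $P$ we may take $P_J$ with $J$ large. We may also take the polynomial formed with the non-real zeros alone, if there are any. We fix the sign of $f$ so that $fy/\sin2\pi\la\to1$ on the circles $\pt\D_J$.

\begin{lemma}\label{bij}
For such $\Delta$, taking the potential is a bijection $\cN(P)\to\Iso(\Delta)$, and $M=\Delta I+fN$.
\end{lemma}

\begin{proof}
The function $\mu=\Delta-ify$ is holomorphic for large $|\la|$, and $1/\mu=\Delta+ify$. Using $\mu$ in the upper half-plane and $1/\mu$ in the lower one, we see that $\mu e^{2\pi i\la}\to1$ on the circles $\pt\D_J$. Hence $\mu=e^{-2\pi i\la}(1+O(1/\la))$. By Lemma \ref{closing} with $K=2\pi\la$, the potential of $N$ is periodic and has monodromy $\Delta I+fN$.

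Conversely, let $\psi\in\Iso(\Delta)$. On $\R$ we have $C^2+|B|^2=Pf^2$, so $N=Y/f$ is entire. Since $N/y\to-i\sigma_3$ on the circles, $N\in\cN(P)$. The potential of $N$ has the same monodromy as $\psi$, and equals $\psi$ by Lemma \ref{unique}.
\end{proof}

The same argument shows that a potential without non-real eigenvalues has $M=e^{-2\pi i\la\sigma_3}$, and therefore vanishes.

\section{Approximation of Isospectral Sets}

For $\Delta\in\cD$ and small $w\in\PW$, the critical points satisfy $x_j(\Delta+w)-x_j(\Delta)=O(|w'(x_j)|)$. Hence the critical values of $\Delta+w$ are
\begin{equation}\label{cv}
\Delta(x_j)+w(x_j)+O(|w'(x_j)|^2),\qquad|j|>J.
\end{equation}
After subtraction of $(-1)^j$, they form a real analytic function of $w$ with values in $\ell^2$.

\begin{lemma}\label{dense}
Let $\phi$ be smooth and $m\geq0$. There are finite-gap discriminants $\Delta_n\to\Delta_\phi$ in $\cD$ such that $\bigcup_n\Iso(\Delta_n)$ is bounded in $H^{m+1}$.
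\end{lemma}

\begin{proof}
We may assume that $\Delta=\Delta_\phi$ is not finite-gap. Put $K=2m+4$. Choose a set $L$ of $K+2J+1$ indices $|j|>J$ with $|\Delta(x_j)|<1$. Consider the Hilbert space of real $w$ such that $\la^Kw\in\PW$ and $w/P_J$ is entire. On a neighborhood of $0$ in this space define
\[
\Xi(w)=\Bigl(|j|^K\bigl[(\Delta+w)(x_j(\Delta+w))-(-1)^j\bigr]\Bigr)_{|j|>J,\ j\notin L}.
\]
By (D3) and \eqref{cv}, this is a $C^1$ map into $\ell^2$.

Its differential at $0$ is onto. To see this, put $\tilde x_j=x_j$ for $|j|>J$ and $\tilde x_j=j/2$ otherwise. Take
\[
w=P_Ju\Big/\prod_{l\in L\text{ or }|l|\le J}(\la-\tilde x_l),
\]
where $u\in\PW$ vanishes at these $K+4J+2$ points. By \eqref{kadec}, the other values $u(\tilde x_j)$ are arbitrary.

Hence there are $w_n\to0$ such that $\Xi(w_n)$ agrees with $\Xi(0)$ for $|j|\le n$ and vanishes for $|j|>n$. Let $\Delta_n=\Delta+w_n$. Since $P_J$ divides $w_n$, the zeros of $1-\Delta_n^2$ in $\D_J$ are those of $P_J$. All the critical values of $\Delta_n$ with $|j|>J$ have modulus at most one. So $\Delta_n$ is a finite-gap discriminant. Finally $\Delta_n(i\eta)/\Delta(i\eta)=1+O(\eta^{-K})$. By (D2), the quantities $I_0,\dots,I_{m+1}$ take the same values on $\Iso(\Delta_n)$ as at $\phi$.
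\end{proof}

Next we deform finite-gap discriminants. Put
\[
\cM_J=\{\Delta\in\cD:\Delta(x_j)=(-1)^j\text{ for }|j|>J\}.
\]
By \eqref{kadec}, \eqref{cv} and the implicit function theorem, near a given finite-gap discriminant and for large $J$, this is a real analytic manifold of dimension $2J+1$. Its tangent space is $\{w:w(x_j)=0\text{ for }|j|>J\}$. Writing $1-\Delta^2=P_Jf^2$, the tangent space thus consists of the functions $qf$, where $q$ is a real polynomial of degree at most $2J$.

If $\Delta_n\to\Delta$ in $\cM_J$ are finite-gap discriminants, the corresponding polynomials $P_J$ converge. By Lemma \ref{bij}, $\bigcup_n\Iso(\Delta_n)$ is then bounded in $C^\infty$.

We call $\Delta$ \emph{regular} if, for some $J$, it lies in $\cM_J$ and $P_J$ has only simple non-real zeros.

\begin{lemma}\label{regular}
Every finite-gap discriminant is a limit of regular ones in some $\cM_J$.
\end{lemma}

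\begin{proof}
The multiple zeros of $P_J$ are zeros of $\Delta'$, so there are at most $2J+1$ of them. All real zeros of $P_J$ are among them. Choose a tangent vector $w=qf$ such that $\Delta(z)w(z)=-1$ at each multiple zero $z$. Let $\Delta_s$ be a curve in $\cM_J$ through $\Delta$ with velocity $w$. For small $s>0$ we have $|\Delta_s|<1$ on $\R\cap\D_J$.

Let $z$ have multiplicity $r\ge2$. A critical point $z_s$ of $\Delta_s$ near $z$ satisfies $z_s-z=O(s^{1/(r-1)})$. Hence $\Delta_s(z_s)=\Delta(z)+sw(z)+o(s)\ne\pm1$. So all zeros of $1-\Delta_s^2$ in $\D_J$ are simple.
\end{proof}

The following proposition shows that no part of the isospectral set is lost in these approximations.

\begin{proposition}\label{lsc}
Let $\phi\ne0$ be smooth. Let $\Delta_n\to\Delta=\Delta_\phi$ in $\cD$ be finite-gap discriminants such that $\bigcup_n\Iso(\Delta_n)$ is bounded in $H^{m+1}$. Then
\[
\dist_{H^m}(\psi,\Iso(\Delta_n))\to0\qquad\text{for every }\psi\in\Iso(\phi).
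\]
\end{proposition}

\begin{proof}
By Lemma \ref{smooth} and translation invariance we may assume that $\psi$ is smooth and $\psi(0)\neq0$. Let $C,B$ be as in \eqref{Y} for $\psi$. Label the zeros of $1-\Delta^2$ as $z_j,\overline z_j$ ($j\in\Z$), so that $z_j\in D_j$ for large $|j|$ and $z_0$ is not real.

\smallskip
\emph{Step 1. There are $\hat c_J\in\cC(P_J)$ such that $\hat c_J^2/P_J\to C^2/(1-\Delta^2)$ as $J\to\infty$, locally uniformly away from the zeros of $1-\Delta^2$.}

Since $C\in\sin2\pi\la+\PW$, it has $2J+1$ zeros in $\D_J$, one real zero $\gamma_j$ in each $D_j$ with $|j|>J$, and no others. Let $c_J$ be the monic polynomial with the former zeros. By (D3), $\Im z_j=O(|j|^{-\infty})$. Evaluating $C^2\le1-\Delta^2$ at $\Re z_j$ gives $\gamma_j-\Re z_j=O(|j|^{-\infty})$. By Liouville's theorem,
\[
\frac{C^2}{1-\Delta^2}=\frac{c_J^2}{P_J}\,T_J,\qquad
T_J=\prod_{|j|>J}\frac{(\la-\gamma_j)^2}{(\la-z_j)(\la-\overline z_j)}.
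\]
For each fixed $K$, we have $T_J=1+O(J^{-\infty})$ at all points whose distance from $\{\Re z_j:|j|>J\}$ is at least $J^{-K}$.

It follows that $c_J^2/P_J$ is bounded on $\pt\D_J$, uniformly in $J$. By the maximum principle it is uniformly bounded outside $\D_J$, and hence uniformly Lipschitz on the discs $D_j$, $|j|>J$. Since $C^2\le1-\Delta^2$ on $\R$ and $K$ is arbitrary, we conclude that
\begin{equation}\label{almost}
c_J^2\le(1+O(J^{-\infty}))P_J\qquad\text{on }\R.
\end{equation}
Cauchy's estimates give, for $|\la|\ge J$,
\[
c_J/\sqrt{P_J}=1+a_1\la^{-1}+a_2\la^{-2}+O(J^3|\la|^{-3}),\qquad a_2=O(J^2).
\]
Use \eqref{almost} at $\la=\pm J^K$. We get $a_2\le O(J^{3-K})$ and $|a_1|\le O(J^{2-K})$ for every $K$.

Put $\theta=1/J$ and $\xi=\Re z_0+(J-1)a_1$, and define
\[
\hat c_J=(1-\theta)c_J+\theta(\la-\xi)\prod_{0<|j|\le J}(\la-\Re z_j).
\]
On $\R$ we have
\[
\frac{|\hat c_J|}{\sqrt{P_J}}\le(1-\theta)\frac{|c_J|}{\sqrt{P_J}}+\theta\frac{|\la-\xi|}{|\la-z_0|}.
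\]
For $|\la|\le J^5$, the right-hand side is at most $1-\gamma\theta(1+\la^2)^{-1}+O(J^{-\infty})$ with a fixed $\gamma>0$. For $|\la|\ge J^5$, the terms in $1/\la$ cancel by the choice of $\xi$, and the right-hand side is at most
\[
1+\la^{-2}\Bigl(O(J^{-2})-\tfrac\theta2\bigl((\Im z_0)^2+o(1)\bigr)\Bigr).
\]
Both bounds are less than one for large $J$. Thus $\hat c_J\in\cC(P_J)$. The asserted convergence follows from $T_J\to1$ and $\theta\to0$.

\smallskip
\emph{Step 2. Construction of the potentials.}
Let $P_{J,n}$ and $z_{j,n}$ be the polynomials and zeros belonging to $\Delta_n$. For fixed $J$ we have $P_{J,n}\to P_J$. By Lemma \ref{convex} there are $c_{J,n}\in\cC(P_{J,n})$ tending to $\hat c_J$. Choose $J'=J'(n)\geq J$ with $\Delta_n\in\cM_{J'}$, and put
\[
c=c_{J,n}\prod_{J<|j|\le J'}(\la-\Re z_{j,n})\in\cC(P_{J',n}).
\]
Complete $c$ to an element of $\cN(P_{J',n})$. Let $\psi_n\in\Iso(\Delta_n)$ be its potential, with entries $C_n,B_n$ in \eqref{Y}. Since $z_{j,n}\in D_j$, on compact sets we have
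\[
\frac{C_n^2}{1-\Delta_n^2}=\frac{c_{J,n}^2}{P_{J,n}}\,(1+O(1/J)).
\]
Let $J=J(n)\to\infty$ slowly enough. Then $C_n^2\to C^2$ and $B_nB_n^*\to BB^*$ locally uniformly. In completing $c$ we may choose freely one zero from each conjugate pair. By Hurwitz's theorem we can do so in such a way that the zeros of $B_n$ converge to those of $B$, with multiplicities, on every bounded set.

A subsequence of any subsequence of $\psi_n$ converges in $H^m$ to some $\hat\psi\in\Iso(\phi)$. By (D1), its entries satisfy $\hat C=C$ and $\hat B\hat B^*=BB^*$, and $\hat B$ has the same zeros as $B$. By Hadamard's theorem, $\hat B=e^{i(a\la+\beta)}B$ with $a,\beta\in\R$. Since $\hat B\in\PW$, the last assertion of Lemma \ref{smooth} forces $a=0$. Lemma \ref{unique} now gives $\psi=e^{-i\beta}\hat\psi$. As $\Iso(\Delta_n)$ is invariant under phase rotation, the proof is complete.
\end{proof}

\section{Non-resonance of the Frequencies}

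Let $P$ have simple non-real zeros and degree $2d$. Join each zero to its conjugate by a cut symmetric about $\R$, the $d$ cuts being disjoint. Then $y=\sqrt P$ is holomorphic off the cuts. Let $A_j$ be a positively oriented loop around the $j$-th cut.

For $\ell\in\C^d$ there is a unique polynomial $b_\ell$ of degree less than $d$ such that
\[
\alpha_\ell=b_\ell/y\quad\text{satisfies}\quad\oint_{A_j}\alpha_\ell\,d\la=2\pi i\,\ell_j\qquad(1\le j\le d).
\]
Indeed, if all these periods vanish, then $\alpha_\ell\,d\la$ has no residue at $\infty$. It is then a holomorphic differential on the curve $y^2=P$ with vanishing $A$-periods, and so it is zero.

Let $K$ be a real polynomial. Subtract from $(yK')_+/y$ the function $\alpha_\ell$ with the same periods, and integrate. We obtain a function $E=E_K$, holomorphic off the cuts and bounded near them, such that
\[
E=K+O(1/\la)\ \text{ at }\infty,\qquad E_++E_-=2\omega_j(K)\ \text{ on the $j$-th cut}.
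\]
Here $E_\pm$ are the boundary values and the $\omega_j(K)$ are constants, which we call the \emph{frequencies}. They are real by symmetry. The function $(E-\omega_j)\alpha_\ell$ extends holomorphically across the $j$-th cut. Hence
\begin{equation}\label{omega}
\ell\cdot\omega(K)=\frac1{2\pi i}\oint_{|\la|=\rho}K\alpha_\ell\,d\la\qquad(\rho\text{ large}).
\end{equation}

\begin{lemma}\label{freq}
\textup{(a)} The map $K\mapsto\omega(K)$ is an isomorphism from the real polynomials of degree less than $d$ onto $\R^d$.

\textup{(b)} If $\omega(K)\in\pi\Z^d$, then $S_K$ is the identity on $\cN(P)$.

\textup{(c)} Let $R=E_K'\alpha_\ell$, a rational function. If the zeros $z$ of $P$ move with velocities $\dot z$, then $\ell\cdot\dot\omega(K)=\sum_z\dot z\Res_zR$.
\end{lemma}

\begin{proof}
(a) If \eqref{omega} vanishes for all such $K$, then $\alpha_\ell=O(\la^{-d-1})$. Thus $b_\ell=0$ and $\ell=0$.

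(b) The functions $\cos E$ and $y^{-1}\sin E$ are entire. Apply Lemma \ref{closing}.

(c) Let $u$ be a polynomial with $u(z)=\dot z$ at each zero. Near $z$, the function $E-\omega_j$ is $\sqrt{\la-z}$ times a holomorphic function. Therefore $\dot E+uE'$ is bounded near the cuts, and its boundary values add up to $2\dot\omega_j$. Multiply by $\alpha_\ell$, integrate over $A_j$, and sum over $j$. The contribution of $\dot E\alpha_\ell=O(\la^{-2})$ vanishes, and we obtain the formula.
\end{proof}

Now let $\Delta_0\in\cM_{J_0}$ be regular, with polynomial $P^0=P_{J_0}$ of degree $2d_0$. Let $J>J_0$ and $\mathcal J=\{j:J_0<|j|\le J\}$. For $\Delta\in\cM_J$ near $\Delta_0$ we have
\[
P:=P_J=\tilde P\prod_{j\in\mathcal J}\bigl((\la-\xi_j)^2+\epsilon_j\bigr),
\]
where $\tilde P$ is close to $P^0$, and $\tilde P,\xi_j,\epsilon_j$ depend analytically on $\Delta$. At $\Delta_0$ we have $\epsilon_j=0$ and $\xi_j=x_j$. The number $\epsilon_j$ equals $1-\Delta(x_j)^2$ times a positive analytic factor. By the description of the tangent space, the $\epsilon_j$ are part of a coordinate system on $\cM_J$. On the open set $\Omega$ where all $\epsilon_j>0$, the discriminant is regular.

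We place the $d_0$ cuts of $\tilde P$ inside $\D_{J_0}$ and call them the \emph{inner} cuts. For $j\in\mathcal J$ we use the fixed loop $\pt D_j$. The period map is then analytic in a full neighborhood of $\Delta_0$ in $\cM_J$. It is invertible at $\Delta_0$ too. Indeed, there the period over $\pt D_j$ is a residue, and a differential without these residues belongs to the curve $y^2=P^0$.

Thus $b_\ell$, the polynomial $yE_K'$ and the expression \eqref{omega} are analytic near $\Delta_0$. Lemma \ref{freq} (a) remains true at $\Delta_0$ with the same proof, and the inner frequencies at $\Delta_0$ are those of $P^0$.

\begin{proposition}\label{nonres}
Let $k=\deg H\ge2$ and $\#\mathcal J>4d_0+k$. There are $\Delta_n\in\Omega$ tending to $\Delta_0$ for which the $d_0$ inner frequencies $\omega_j(H)$ are rationally independent.
\end{proposition}

\begin{proof}
Let $\ell\ne0$ be an integer vector supported on the inner cuts. By analyticity and Baire's theorem, it suffices to show that $\ell\cdot\omega(H)$ does not vanish identically near $\Delta_0$. Suppose that it does.

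Put $E=E_H$, $\alpha=\alpha_\ell$ and $R=E'\alpha$. The polynomial part $R_+$ of $R$ has degree at most $k-2$. For $\Delta\in\Omega$ and $j\in\mathcal J$, the function $\Delta'/(\la-x_j)$ is tangent to $\cM_J$. In this direction the zeros of $P$ move with velocity $\dot z=1/(x_j-z)$. By Lemma \ref{freq} (c),
\begin{equation}\label{RR}
0=\sum_z\frac{\Res_zR}{x_j-z}=R(x_j)-R_+(x_j)\qquad(j\in\mathcal J).
\end{equation}

We compute $R(x_j)$ as $\Delta\to\Delta_0$ in $\Omega$. Write $1-\Delta^2=Pf^2$ and put $p'=-\Delta'/(2\pi fy)$. This is a polynomial divided by $y$, and it vanishes at $x_j$. It is a constant multiple of $\mu'/\mu$, where $\mu=\Delta-ify$. The winding number of $\mu$ on $\pt D_j$ is zero at $\Delta_0$, and hence nearby. Thus all three functions $\eta=p',E',\alpha$ have period zero over $\pt D_j$.

Drop the index $j$ from $x_j,\xi_j,\epsilon_j$, and write
\[
\eta=\beta_\eta(\la)\big/\sqrt{(\la-\xi)^2+\epsilon},
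\]
with $\beta_\eta$ holomorphic near $\overline{D_j}$. Expanding in $\epsilon$, the vanishing of the period gives
\[
\beta_\eta(\xi)=\tfrac\epsilon4\beta_\eta''(\xi)+O(\epsilon^2).
\]
Denote the limits at $\Delta_0$ by a subscript $0$. Then $\beta_\eta\to(\la-x_0)\eta_0$, where $x_0$ is the limit of $x$, and $p_0'(x_0)\ne0$. From $\beta_{p'}(x)=0$ we get
\[
x-\xi=-\epsilon\,\frac{p_0''(x_0)}{2p_0'(x_0)}+o(\epsilon).
\]
Consequently $\beta_\eta(x)=\frac\epsilon2\,p_0'\,(\eta_0/p_0')'(x_0)+o(\epsilon)$. Since $R=\beta_{E'}\beta_\alpha/((\la-\xi)^2+\epsilon)$, we obtain
\begin{equation}\label{second}
R(x_j)=\epsilon_j(\Gamma_j+o(1)),\qquad
\Gamma_j=\frac{(p_0')^2}4\Bigl(\frac{E_0'}{p_0'}\Bigr)'\Bigl(\frac{\alpha_0}{p_0'}\Bigr)'\Big|_{\la=x_j(\Delta_0)}.
\end{equation}

The functions $p_0'$, $E_0'$ and $\alpha_0$ are polynomials divided by $\sqrt{P^0}$. The first two polynomials have degrees $d_0$ and $d_0+k-1$. The third is non-zero and has degree less than $d_0$. Since $k\ge2$, both quotients in \eqref{second} are non-constant rational functions. Their derivatives have together fewer than $4d_0+k$ zeros. Hence $\Gamma_{j_0}\ne0$ for some $j_0\in\mathcal J$.

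Take $\epsilon_{j_0}=s$ and $\epsilon_j=s^2$ for the other $j\in\mathcal J$, and let $s\downarrow0$. By \eqref{RR} and \eqref{second}, $R_+(x_j)=O(s^2)$ at more than $k-2$ well separated points. So all the coefficients of $R_+$ are $O(s^2)$. But $R_+(x_{j_0})=s(\Gamma_{j_0}+o(1))$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{crit}}

\subsection{Stability of the isospectral set}

By Lemma \ref{smooth} and (D2), $\Iso(\phi)$ consists of smooth functions on which each $I_m$ is constant. It is therefore bounded in every $H^m$. It is closed by (D1), and hence compact in $C^\infty$.

Let $\psi_n$ be smooth solutions with $\dist_{H^m}(\psi_n(0),\Iso(\phi))\to0$, and let $t_n$ be any times at which they exist. By conservation, $\Delta_{\psi_n(t_n)}\to\Delta_\phi$ and $I_r(\psi_n(t_n))\to I_r(\phi)$ for $r\le m$. A subsequence of $\psi_n(t_n)$ thus converges weakly in $H^m$ to some $\psi$. By (D1), $\psi\in\Iso(\phi)$, and so $I_m(\psi)=I_m(\phi)$. The term $\int Q_m$ passes to the limit by the compactness of the Sobolev embedding. Hence $\|\pt_x^m\psi_n(t_n)\|_{L^2}\to\|\pt_x^m\psi\|_{L^2}$, and the convergence is strong. This proves Theorem \ref{main} (i).

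\subsection{Reaching every isospectral state}

For $\phi=0$ there is nothing to prove, since $\Iso(0)=\{0\}$. By a diagonal argument it suffices to obtain the convergence in Theorem \ref{main} (ii) in a fixed $H^m$. The pairs $(\phi,\psi)$ for which this is possible form a closed subset of $H^m\times H^m$.

Apply Proposition \ref{lsc} to both $\phi$ and $\psi$, first with the approximations of Lemma \ref{dense} and then with those of Lemma \ref{regular}. This reduces the proof to the case where $\Delta_0=\Delta_\phi$ is regular.

In that case let $N\in\cN(P^0)$ have potential $\phi$. By Lemmas \ref{bij} and \ref{trans}, $\psi$ is the potential of $S_{K_0}N$ for some real polynomial $K_0$. Take $\Delta_n$ from Proposition \ref{nonres}. Denote its polynomial by $P^n$, of degree $2d$, and its frequencies by $\omega^n$. Let $\omega^0$ denote the frequencies at $\Delta_0$.

By Proposition \ref{lsc} there are $N_n\in\cN(P^n)$ whose potentials tend to $\phi$. Along a subsequence, $N_n\to WN$, where $W=\prod_{j\in\mathcal J}(\la-x_j(\Delta_0))$. By Kronecker's theorem there are $t_n\ge n$ such that
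\[
t_n\omega_j^n(H)\to\omega_j^0(K_0)\pmod\pi\qquad\text{for each inner cut }j.
\]
Choose vectors $\vartheta_n\equiv t_n\omega^n(H)\pmod{\pi\Z^d}$ whose inner components tend to those of $\omega^0(K_0)$ and whose other components lie in $[0,\pi)$. By Lemma \ref{freq} (a), there are real polynomials $K_n$ of degree less than $d$ with $\omega^n(K_n)=\vartheta_n$. The isomorphism in that lemma persists at $\Delta_0$, so $K_n\to K_*$ along a further subsequence.

The polynomials $K_*$ and $K_0$ have the same frequencies for $P^0$. Applying Lemma \ref{freq} (b) to $P^n$ and to $P^0$, we obtain
\[
S_{t_nH}N_n=S_{K_n}N_n\longrightarrow W\,S_{K_*}N=W\,S_{K_0}N.
\]
The potential $\psi_n(t)$ of $S_{tH}N_n$ is thus a global smooth solution of \eqref{hier} with $\psi_n(0)\to\phi$ and $\psi_n(t_n)\to\psi$. The proof of Theorem \ref{main} is complete. \qed

\subsection{Standing waves and finite-gap tori}

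By Theorem \ref{main}, a compact set $\mathcal K$ with $\phi\in\mathcal K\subset\Iso(\phi)$ is stable if and only if $\mathcal K=\Iso(\phi)$. The zero solution is stable, so we assume $\phi\ne0$. When $\phi$ is finite-gap, let $P$, of degree $2d$, be the monic polynomial whose zeros are the non-real eigenvalues. We identify $\Iso(\phi)$ with $\cN(P)$.

(ii) If $P$ has simple zeros, $\cN(P)$ is a single orbit by Lemma \ref{trans}. Suppose that $P$ has a multiple zero $z$, and put $g=(\la-z)(\la-\overline z)$. Then $\cN(P)$ contains $gN_1$ for each $N_1\in\cN(P/g^2)$, where $\cN(1)=\{-i\sigma_3\}$. This element vanishes at $z$. The set $\cN(P)$ also contains an element with $c=(G+G^*)/2$, where $G$ is as in the proof of Lemma \ref{trans}. This element does not vanish at $z$. The flows \eqref{lax} act on $N(z)$ by conjugation, so the two elements lie in different orbits. Hence the torus is a proper subset of $\Iso(\phi)$.

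(i) The profile of a standing wave is stationary for the flow of $K=H+c\la+\omega/2$. Thus $\pt_xV_K=[U,V_K]$, and $V_K(0,\la)$ commutes with $M(\la)$. It follows that $Y=rV_K$ with $r$ meromorphic, and $1-\Delta^2=r^2\det V_K$. All but finitely many eigenvalues therefore have even multiplicity. So for large $|j|$ the two eigenvalues in $D_j$ coincide, and $\phi$ is finite-gap.

Let $d\le2$. Then $P$ has simple zeros. Otherwise $P=g^2$, and $\Iso(\phi)$ would contain the potential of $-ig\sigma_3$, which is zero. By Lemma \ref{trans}, rotations and translations act transitively on $\Iso(\phi)$, and the wave is orbitally stable.

Let $d\ge3$. The entry $c$ is unchanged by phase rotations, so on the orbit of $\phi$ under rotations and translations it describes a smooth curve. This curve cannot fill $\cC(P)$, which has dimension $d-1\ge2$ by Lemma \ref{convex}. Hence the wave is unstable.

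(iii) Suppose that the torus is unstable. By the proof of (ii), there are $\psi\in\Iso(\phi)$ and a non-real $z$ with $M(z)=\pm I$. Then $x\mapsto\Phi(x,z)^{-1}SU(2)$ is a smooth closed curve in the hyperbolic space $SL_2(\C)/SU(2)$; compare \cite{KK}. In the frame $\Phi^{-1}$ its velocity is the constant Hermitian matrix $-(\Im z)\sigma_3$. The skew-Hermitian part of $U$ turns the unit tangent at the rate $|\psi|$. So the total curvature of the curve is $\int_\T|\psi|\,dx$.

By Fenchel's theorem in hyperbolic space \cite{BH}, a smooth closed curve has total curvature at least $2\pi$. The Schwarz inequality gives $\|\phi\|_{L^2}^2=\|\psi\|_{L^2}^2\ge2\pi$. This completes the proof of Theorem \ref{crit}. \qed

\end{document}
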